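\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{por}[thm]{Porism}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{Q}[thm]{Question}
\newtheorem{fact}[thm]{Fact}
\newtheorem{notation}[thm]{Notation}

\newcommand{\sH}{\mathcal{H}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\cat}{{}^\frown}
\newcommand{\uhr}{{\upharpoonright}}
\newcommand{\converge}{{\downarrow}}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\symdiff}{\mathbin{\triangle}}

\begin{document}

\title[A Short Separation of Highness Notions]{A Short Separation of Two Structural Highness Notions}
\author{Claude}
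\date{Autonomous unpublished manuscript}


\begin{abstract}
Calvert, Franklin, and Turetsky proved that some degree is uniformly high for descending sequences without being high for isomorphism. We give a short proof, which replaces their analysis of Laver rankings and $\Pi^1_1$ traces by one density argument. The argument shows that if a binary tree has no hyperarithmetic path, then there are arbitrarily fast-growing functions computing none of its paths. It also yields their theorem on jump hierarchies and their sharpening of the separation to a degree whose jump is Kleene's $\sO$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

One way to measure an oracle is to ask which isomorphisms between computable structures it can compute. At one extreme lie the degrees that are low for isomorphism, studied by Franklin and Solomon \cite{fs}. The other extreme was introduced by Calvert, Franklin, and Turetsky \cite{cft} and has since been pursued in \cite{failure} and \cite{frt}.

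\begin{dfn}
A degree is \emph{high for isomorphism} if it computes an isomorphism between every pair of isomorphic computable structures.
\end{dfn}

\begin{dfn}
The degree of $D$ is \emph{uniformly high for descending sequences} if a single algorithm with oracle $D$ produces an infinite descending sequence in any ill-founded computable linear order, given an index for the order.
\end{dfn}

Isomorphism and ill-foundedness are both $\Sigma^1_1$-complete, and degrees of either kind compute all hyperarithmetic sets. The central theorem of \cite{cft} (Corollary 4.47 there) is that a degree can nevertheless be uniformly high for descending sequences and fail to be high for isomorphism. Every sufficiently fast-growing function finds descending sequences, so the task is to show that no rate of growth is enough to find isomorphisms.

In \cite{cft}, this task occupies items 4.21 through 4.45. The authors develop rank functions on Laver trees, with values both in the ordinals and in a Harrison order. They use these to build $\Pi^1_1$ traces in $\omega_1^{ck}$ steps, and they show with the recursion theorem that jump hierarchies on a Harrison order escape such traces. Finally, they use Hechler forcing to pass from one functional to all functionals. Their sequel \cite{failure} appeals to the same construction, and we know of no other proof of the separation.

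Our proof keeps only the Hechler forcing. Given a functional, we consider the strings that it can be made to output however fast its oracle is required to grow. These strings form a $\Pi^1_1$ tree. A leaf of this tree lets us defeat the functional, and if there is no leaf, the tree has a hyperarithmetic path.

This argument has several antecedents. Solovay \cite{solovay} showed that only the hyperarithmetic sets are computed by all sufficiently fast-growing functions (see also Groszek and Slaman \cite{gs}), and our Theorem~\ref{thm:avoid} extends this from points to closed subsets of $2^\omega$. Monin and Patey \cite{mp} gave a different extension to compact sets, but their avoidance result concerns sets with no nonempty $\Sigma^1_1$ subset, and the class we must avoid is itself $\Sigma^1_1$. The device of quantifying over all growth rates, so that a forcing question does not mention the current one, appears in Section~3 of \cite{failure}, where it is used to control the jump. Angl\`es d'Auriac and Kihara \cite{ak} compared finite and cofinite $\Sigma^1_1$ choice under uniform reductions. As we recall it, their comparison includes a single-functional analogue of Theorem~\ref{thm:avoid} for $\Sigma^1_1$ products of finite sets, obtained by a related $\Pi^1_1$ selection, and we claim no priority for that case. None of these results is assumed in our proof of the separation.

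Section~\ref{sec:avoid} contains the density argument. In Section~\ref{sec:separation}, we deduce the separation and the theorem on jump hierarchies from which it was originally obtained \cite[Theorem 4.45]{cft}. In Section~\ref{sec:jump}, we prove the strongest form of the separation given in that paper \cite[Theorem 5.3]{cft}, and Section~\ref{sec:summary} discusses the limits of the method. We assume no result of \cite{cft}, only textbook facts that may be found in Part~A of \cite{sacks}.

\section{Fast-growing functions and binary trees}\label{sec:avoid}

For $f,g\in\omega^\omega$, we write $g\ge f$ if $g(x)\ge f(x)$ for all $x$. This section is devoted to the following theorem, in which neither $S$ nor $f$ is assumed to be definable.

\begin{thm}\label{thm:avoid}
Let $S\subseteq 2^{<\omega}$ be a tree with no hyperarithmetic path. For every $f\in\omega^\omega$, there is a $g\ge f$ that computes no path through $S$.
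\end{thm}

Recall that the $\Pi^1_1$ relations are closed under number quantifiers and that a total function with a $\Pi^1_1$ graph is hyperarithmetic. We also need uniformization for relations on numbers.

\begin{fact}[Kreisel; see {\cite[Chapter II]{sacks}}]\label{fact:unif}
Every $\Pi^1_1$ relation $R\subseteq\omega^2$ has a \emph{selector}: a partial function $\psi$ with a $\Pi^1_1$ graph such that $\psi\subseteq R$ and $\dom(\psi)=\{n:\exists i\,R(n,i)\}$.
\end{fact}

The next lemma is a familiar consequence.

\begin{lem}\label{lem:path}
Suppose that $U\subseteq 2^{<\omega}$ is a nonempty $\Pi^1_1$ tree with no leaves. Then $U$ has a hyperarithmetic path.
\end{lem}

\begin{proof}
Let $\psi$ be a selector for $\{(\rho,i):\rho\cat i\in U\}$. The recursion $X(n)=\psi(X\uhr n)$ defines a path through $U$. Its graph is $\Pi^1_1$, since $X(n)=i$ if and only if some $\rho\in 2^{n+1}$ with $\rho(n)=i$ satisfies $\psi(\rho\uhr k)=\rho(k)$ for all $k\le n$.
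\end{proof}

\begin{notation}
For $\sigma\in\omega^{<\omega}$, $\tau\in\omega^{\le\omega}$, and $f\in\omega^\omega$, we write $\tau\supseteq_f\sigma$ if $\tau$ extends $\sigma$ and $\tau(x)\ge f(x)$ for all $x\in\dom(\tau)\setminus\dom(\sigma)$. This relation is reflexive and transitive, and it persists if $f$ is lowered.
\end{notation}

We now show how to defeat one functional.

\begin{lem}\label{lem:density}
Let $S\subseteq 2^{<\omega}$ be a tree with no hyperarithmetic path. For any $\sigma\in\omega^{<\omega}$, $f\in\omega^\omega$, and Turing functional $\Phi$, there are a string $\tau\supseteq_f\sigma$ and a function $\hat f\ge f$ such that no $g\supseteq_{\hat f}\tau$ has $\Phi^g\in[S]$.
\end{lem}

\begin{proof}
Let
\[
U=\{\rho\in 2^{<\omega} : (\forall h\in\omega^\omega)(\exists\tau\in\omega^{<\omega})\,[\tau\supseteq_h\sigma \ \&\ \rho\subseteq\Phi^\tau]\}.
\]
This is a tree containing the empty string. Its definition mentions neither $f$ nor $S$, and it is $\Pi^1_1$. By Lemma~\ref{lem:path}, it cannot be a subtree of $S$ without leaves, so one of the following cases applies.
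\begin{enumerate}
\item Some $\rho\in U$ is not in $S$. Let $\hat f=f$.
\item Some $\rho\in U$ is a leaf of $U$. For each $i<2$, since $\rho\cat i\notin U$, we can fix $h_i$ such that no string $\tau\supseteq_{h_i}\sigma$ has $\rho\cat i\subseteq\Phi^\tau$. Let $\hat f=\max(f,h_0,h_1)$.
\end{enumerate}
In either case, since $\rho\in U$, there is a string $\tau\supseteq_{\hat f}\sigma$ with $\rho\subseteq\Phi^\tau$.

Suppose that $g\supseteq_{\hat f}\tau$, so that $\rho\subseteq\Phi^g$. In case (1), this already gives $\Phi^g\notin[S]$. In case (2), we have $g\supseteq_{h_i}\sigma$ for both $i$. By the use principle, $\Phi^g$ extends neither $\rho\cat 0$ nor $\rho\cat 1$, and so $\Phi^g\notin 2^\omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:avoid}]
Let $\sigma_0=\seq{}$ and $f_0=f$. At stage $e$, apply Lemma~\ref{lem:density} to $\sigma_e$, $f_e$, and $\Phi_e$ to obtain $\tau_e\supseteq_{f_e}\sigma_e$ and $f_{e+1}\ge f_e$, and let $\sigma_{e+1}=\tau_e\cat f_{e+1}(|\tau_e|)$. Then $g=\bigcup_e\sigma_e$ is total and $g\ge f$. For each $e$ we have $g\supseteq_{f_{e+1}}\tau_e$, and hence $\Phi_e^g\notin[S]$.
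\end{proof}

\section{Descending sequences and isomorphisms}\label{sec:separation}

We can now turn to the separation itself.

\begin{thm}[Calvert, Franklin, and Turetsky]\label{thm:main}
Some degree is uniformly high for descending sequences and is not high for isomorphism.
\end{thm}

What remains is to choose the tree $S$, code it into a pair of structures, and choose the function $f$. All three steps are known, and we prove them to keep the argument self-contained. The tree comes from the usual diagonalization.

\begin{lem}\label{lem:tree}
There is a $\Sigma^1_1$ tree $S\subseteq 2^{<\omega}$ that has a path but no hyperarithmetic path.
\end{lem}

\begin{proof}
Let $(R_n)_{n\in\omega}$ be a uniformly $\Pi^1_1$ listing of the $\Pi^1_1$ subsets of $\omega^2$, and let $\psi$ be a selector for $\{(n,i):(n,i)\in R_n\}$. Define
\[
S=\{\rho\in 2^{<\omega}:(\forall n<|\rho|)\,[(n,\rho(n))\notin\psi]\}.
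\]
This tree is $\Sigma^1_1$, and it has a path because $\psi$ forbids at most one value at each $n$. If $X\in 2^\omega$ is hyperarithmetic, then its graph is some $R_n$, so $\psi(n)=X(n)$ and $X\notin[S]$.
\end{proof}

The coding is done in \cite[Proposition 2.6]{cft} with rank-saturated trees. We use instead a pared-down version of the coding by symmetric differences found in Turetsky \cite{turetsky}; see also \cite{ft}.

\begin{lem}\label{lem:coding}
For every nonempty $\Sigma^1_1$ class $\sK$, there are isomorphic computable structures $\sM_0$ and $\sM_1$ such that every isomorphism from $\sM_0$ to $\sM_1$ computes an element of $\sK$.
\end{lem}

\begin{proof}
As $\sK$ is the projection of a $\Pi^0_1$ class, there is an ill-founded computable tree $T\subseteq\omega^{<\omega}$ each of whose paths computes an element of $\sK$. For a finite set $x\subseteq T\cap\omega^{n+1}$, let $\partial x\subseteq T\cap\omega^n$ be the set of strings with an odd number of children in $x$. Then $|\partial x|\equiv|x|\pmod 2$ and $\partial(x\symdiff y)=\partial x\symdiff\partial y$.

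The elements of $\sM_i$ are the pairs $(n,x)$ such that $x$ is a finite subset of $T\cap\omega^n$, given by its canonical index, and $|x|\equiv i\pmod 2$. The language has one unary function, which sends $(n+1,x)$ to $(n,\partial x)$ and fixes the unique element of the form $(0,x)$. Thus $\sM_i$ is a computable rooted tree with its parent function, and $(n,x)$ has height $n$.

For any $z\in[T]$, the map $(n,x)\mapsto(n,x\symdiff\{z\uhr n\})$ is an isomorphism from $\sM_0$ to $\sM_1$. Conversely, any isomorphism sends the elements $(n,\emptyset)$ to elements $(n,x_n)$ with $x_0=\{\seq{}\}$ and $\partial x_{n+1}=x_n$. Every string in $x_n$ then has a child in $x_{n+1}$. Starting from $\seq{}$ and always taking the least such child, we compute a path through $T$.
\end{proof}

The last ingredient, with its proof, is taken from \cite[Lemma 4.46]{cft}.

\begin{lem}\label{lem:descending}
There is an $f\in\omega^\omega$ such that the degree of every $g\ge f$ is uniformly high for descending sequences.
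\end{lem}

\begin{proof}
If $e$ is an index for an ill-founded computable linear order $\sL_e$, choose a descending sequence $d_e$ in $\sL_e$ and let $f(\seq{e,n})=d_e(n)$. For other $e$, let $f(\seq{e,n})=0$. Given $g\ge f$ and $e$, we recursively take $a_n$ to be the $\sL_e$-greatest element of the finite set
\[
C_n=\{a\in\sL_e : a\le g(\seq{e,n}) \ \&\ (\forall k<n)\,[a<_{\sL_e}a_k]\}.
\]
If $\sL_e$ is ill founded, then $d_e(n)\in C_n$ by induction, because $d_e(n)<_{\sL_e}d_e(k)\le_{\sL_e}a_k$ for $k<n$. So every $a_n$ is defined, and $(a_n)_{n\in\omega}$ is a descending sequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:avoid} to the $S$ of Lemma~\ref{lem:tree} and the $f$ of Lemma~\ref{lem:descending}. The degree of the resulting $g$ is uniformly high for descending sequences. It computes no element of the nonempty $\Sigma^1_1$ class $[S]$, so by Lemma~\ref{lem:coding} it is not high for isomorphism.
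\end{proof}

\subsection{Jump hierarchies}

We have not needed jump hierarchies, but the theorem about them in \cite{cft} is another instance of Theorem~\ref{thm:avoid}. A \emph{jump hierarchy} on a computable linear order $\sL$ is a set $X$ whose columns satisfy $X^{[a]}=\bigoplus_{b<_{\sL}a}(X^{[b]})'$ for all $a\in\sL$. On a well order, these columns exist and are unique. By the classical theorems of Kleene and Spector \cite[Chapter II]{sacks}, for each hyperarithmetic $Y$ there is an $\alpha<\omega_1^{ck}$ such that $Y$ is computable from the jump hierarchy on any computable well order of type at least $\alpha$. All we use about a Harrison order is that it is computable and that its well-founded part has type $\omega_1^{ck}$.

\begin{thm}[Calvert, Franklin, and Turetsky]\label{thm:hierarchies}
Let $\sH$ be a Harrison order. For every $f\in\omega^\omega$, some $g\ge f$ computes no jump hierarchy on $\sH$. In particular, $g$ computes no element of any class that projects onto the jump hierarchies on $\sH$.
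\end{thm}

\begin{proof}
Let $W$ be the well-founded part of $\sH$, let $(J_a)_{a\in W}$ be the unique sequence satisfying the jump recursion along $W$, and let
\[
\sK=\{X\in 2^\omega:(\forall a\in W)\,[X^{[a]}=J_a]\}.
\]
This class is closed, so $\sK=[S]$ for some tree $S$, and it contains every jump hierarchy on $\sH$. The proper initial segments of $W$ are computable well orders of all types below $\omega_1^{ck}$, so each $X\in\sK$ computes every hyperarithmetic set. Such an $X$ is not hyperarithmetic, or it would compute $X'$. Theorem~\ref{thm:avoid} now applies.
\end{proof}

\section{Controlling the jump}\label{sec:jump}

A degree is uniformly high for descending sequences \emph{in the reticent sense} if the witnessing algorithm can be chosen to give no output at all unless its input is an index for an ill-founded order. The sharpened separation reads as follows.

\begin{thm}[Calvert, Franklin, and Turetsky]\label{thm:sharp}
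The degree $\mathbf{d}$ of Theorem~\ref{thm:main} can be chosen so that $\mathbf{d}'\equiv_T\sO$ and so that every $\mathbf{b}\ge\mathbf{d}$ that is uniformly high for descending sequences in the reticent sense computes $\sO$.
\end{thm}

The proof in \cite{cft} requires a further notion of forcing, built from strongly hyperlow functions. Here it is enough to see which oracle can run the construction we already have. Recall that $\sO$ is $\Pi^1_1$-complete and that, by Kleene's basis theorem \cite[Chapter III]{sacks}, it computes an element of any nonempty $\Sigma^1_1$ class uniformly in an index. The step below that decides the jump is the one from Section~3 of \cite{failure}.

\begin{por}\label{por:jump}
In Theorem~\ref{thm:avoid}, we may require that $g'\le_T f\oplus S\oplus\sO$.
\end{por}

\begin{proof}
Let $Z=f\oplus S\oplus\sO$. We run the construction with oracle $Z$, keeping a $Z$-index for each $f_e$. The tree $U$ in Lemma~\ref{lem:density} is $\Pi^1_1$ uniformly in $\sigma$ and $\Phi$, so $Z$ can search for a $\rho$ as in case (1) or case (2). In case (2), the possible choices of $h_i$ form a nonempty $\Pi^0_1$ class, so $\sO$ uniformly computes one. The string $\tau$ is then found by search.

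At the start of stage $e$, we add one step. We ask $\sO$ whether there is an $h$ such that no string $\tau\supseteq_h\sigma_e$ has $\Phi_e^\tau(e)\converge$. If so, we compute such an $h$ from $\sO$ and replace $f_e$ by $\max(f_e,h)$, which ensures that $e\notin g'$. If not, we find a $\tau\supseteq_{f_e}\sigma_e$ with $\Phi_e^\tau(e)\converge$ and replace $\sigma_e$ by $\tau$, which ensures that $e\in g'$. The earlier verification is unaffected, and $Z$ computes $g'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The tree $S$ of Lemma~\ref{lem:tree} is computable from $\sO$. In Lemma~\ref{lem:descending}, $\sO$ can recognize the indices of ill-founded orders and uniformly compute the sequences $d_e$, so we may take $f\le_T\sO$ as well. By Porism~\ref{por:jump}, the $g$ in the proof of Theorem~\ref{thm:main} can then be chosen with $g'\le_T\sO$. Let $\mathbf{d}$ be its degree.

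Fix a computable sequence $(e_m)_{m\in\omega}$ of indices for linear orders such that $m\in\sO$ if and only if $\sL_{e_m}$ is well founded. On input $e_m$, the algorithm of Lemma~\ref{lem:descending} reaches an empty $C_n$ exactly when $\sL_{e_m}$ is well founded, and $g$ can recognize this event. Hence $\sO$ is c.e.\ in $\mathbf{d}$, and $\mathbf{d}'\equiv_T\sO$. If $\mathbf{b}\ge\mathbf{d}$ has a reticent algorithm, then $m\notin\sO$ exactly when that algorithm gives some output on $e_m$. Thus $\mathbf{b}$ enumerates both $\sO$ and its complement, and so it computes $\sO$.
\end{proof}

\section{Summary and further directions}\label{sec:summary}

Theorems~\ref{thm:main}, \ref{thm:hierarchies}, and~\ref{thm:sharp} all rest on Lemma~\ref{lem:density}. The hypothesis of that lemma is the best possible, since each hyperarithmetic set is computed by all sufficiently fast-growing functions (see \cite{solovay,mp}). We therefore have a characterization.

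\begin{cor}\label{cor:char}
A closed class $\sK\subseteq 2^\omega$ has a hyperarithmetic element if and only if there is an $f$ such that every $g\ge f$ computes an element of $\sK$.
\end{cor}

This fails for closed subsets of $\omega^\omega$: consider the descending sequences in an ill-founded computable order that has no hyperarithmetic one. It also fails for subsets of $2^\omega$ that are not closed, such as the class of nonhyperarithmetic sets. The tracing lemma \cite[Lemma 4.23]{cft} does say something about classes of the latter kind, and we have bypassed that lemma rather than reproved it. Both examples are $\Sigma^1_1$, which suggests the following question.

\begin{Q}
For which $\Sigma^1_1$ classes $\sK\subseteq\omega^\omega$ is there an $f$ such that every $g\ge f$ computes an element of $\sK$?
\end{Q}

\end{document}
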